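\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Vertical maximal functions without a parametrix]{Vertical maximal functions on manifolds with ends: a proof without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Sharma and Sikora on the family $\{\sqrt t\nabla(1+t\Delta)^{-m}\}_{t>0}$ on a connected sum of manifolds $\R^{n_i}\times\M_i$. It covers the sharp norm estimates, the maximal inequality and the Fefferman--Stein inequality, with all endpoints and all negative statements. The resolvent parametrix is replaced by one application of Duhamel's formula and one of Green's formula. The method also settles the case of the vertical maximal function of the heat semigroup.
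\end{abstract}

\maketitle

\section{Introduction}

Maximal functions built from the gradient of a semigroup or a resolvent are sensitive to the geometry at infinity. On $\R^n$ they are dominated by the Hardy--Littlewood operator. On a manifold with several ends they are bounded only up to a critical exponent, as is the case for the Riesz transform \cite{CCH,HS} and for square functions \cite{BaSi}. For the resolvent, the exact range was found by Sharma and Sikora \cite{SS}.

The purpose of this note is to derive their results from two elementary observations.
\begin{enumerate}
\item[$\bullet$] By Duhamel's formula, the heat flow differs from the flow on a model space by an error that is controlled by the amount of heat in a fixed bounded collar.
\item[$\bullet$] The Laplace transform of this amount is estimated by Green's formula, tested against an explicit radial function. The same identity gives the sharp lower bounds.
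\end{enumerate}

We first describe the setting.

\begin{definition}
Let $X_i=\R^{n_i}\times\M_i$, $1\le i\le l$, be Riemannian products of a common dimension $N$, with $\M_i$ closed and connected. A complete connected Riemannian manifold $\M$ is their connected sum,
\begin{equation}\label{DefM}
\M=X_1\#\cdots\#X_l,
\end{equation}
if the complement of some compact set in $\M$ is isometric to the disjoint union of complements of compact sets in $X_1,\dots,X_l$.
\end{definition}

Throughout, $\M$ is as in \eqref{DefM} with $l\ge2$ and $n^*=\min_in_i\ge3$, $\Delta=-\operatorname{div}\nabla$, and $m\ge1$ is an integer. Put
\[
T_t=\sqrt t\,\nabla(1+t\Delta)^{-m}.
\]
The vertical and horizontal maximal functions are
\[
M_m^{res,\nabla}f=\sup_{t>0}|T_tf|,\qquad
M_m^{res,\Delta}f=\sup_{t>0}|t\Delta(1+t\Delta)^{-m}f|.
\]
The following three theorems are the main results of \cite{SS}. The first concerns a fixed $t$.

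\begin{thm}\label{GpThm}
The operators $T_t$, $t>0$, are uniformly bounded on $L^1$ and on $L^{n^*}$. For $n^*\le p\le\infty$ and $t\ge1$,
\[
c(\sqrt t)^{1-n^*/p}\le\|T_t\|_{p\to p}\le C(\sqrt t)^{1-n^*/p}.
\]
\end{thm}

\begin{remark}
In \cite{SS} the lower bound is stated for $m=1$. We obtain it for every $m$.
\end{remark}

The endpoint $p=n^*$ survives when the supremum over $t$ is taken inside the norm.

\begin{thm}\label{maxThm}
The operators $M_m^{res,\nabla}$ and $M_m^{res,\Delta}$ are of weak type $(1,1)$. Moreover,
\begin{enumerate}
\item[(a)] $M_m^{res,\nabla}$ is bounded on $L^p(\M)$ if and only if $1<p\le n^*$;
\item[(b)] $M_m^{res,\Delta}$ is bounded on $L^p(\M)$ for $1<p\le\infty$.
\end{enumerate}
\end{thm}

It is lost in the vector-valued inequality.

\begin{thm}\label{FSThm}
The inequality
\begin{equation}\label{FSeq}
\Big\|\Big(\sum_j(M_m^{res,\nabla}f_j)^2\Big)^{1/2}\Big\|_p
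\le C_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p
\end{equation}
holds for $1<p<n^*$ and fails for $p\ge n^*$. For $p=1$ it holds with the $L^{1,\infty}$ quasinorm on the left.
\end{thm}

\begin{remark}
The proofs in \cite{SS} rest on the four-term low energy parametrix of Hassell and Sikora \cite{HS}, on estimates for its derivatives in the spectral parameter \cite{BaSi}, on pseudodifferential calculus, and on a separate high energy argument. The horizontal estimate comes from \cite{DLS}, and thus from the heat kernel bounds of \cite{GS1}. The failure of \eqref{FSeq} at $p=n^*$ is deduced through R-boundedness and square functions \cite{BaSi,CO}.

None of this is used in our proofs of Theorems \ref{GpThm}--\ref{FSThm}. Apart from textbook analysis, we quote only the heat kernel bounds on closed manifolds and the maximal theorems on doubling spaces.
\end{remark}

Several of our ideas have precedents. Carron \cite{Ca} compared the Poisson semigroup of a connected sum with those of its ends and of a compact core by means of cutoffs; see \cite{CLYan,He} for recent uses of such localisations. The gluing estimates of Grigor'yan and Saloff-Coste \cite{GS1} are a probabilistic relative of Lemma~\ref{Duh}. The resolvent integrated over a compact set is a principal tool of Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS}. The weights $\omega_1,\omega_2$ are taken from \cite{HS}, and Lemma~\ref{Green}(a) is a dual form of a resolvent estimate proved there. Our treatment of the rank one error follows that of the term $H_3$ in \cite{SS}. That a second end obstructs gradient estimates goes back to Coulhon and Duong \cite{CD}. What we add is a direct route to the rank one error and to the negative results.

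Section \ref{Prelim} contains the two lemmas and the pointwise bound they imply, and Section \ref{Proofs} the proofs of the theorems. Section \ref{Heat}, on which nothing else depends, answers the question about the heat semigroup asked in \cite[Section 4.1]{SS}.

\section{Preliminaries}\label{Prelim}

Number the ends so that $n_1=n^*$. Fix $a\ge1$ so large that $\M$ is the disjoint union of a compact set $K$ and the product ends
\[
E_i=\{z\in\R^{n_i}:|z|>a\}\times\M_i,\qquad 1\le i\le l.
\]
Set $r(x)=|z|$, $n(x)=n_i$ on $E_i$, and $r(x)=a$, $n(x)=n^*$ on $K$. The \emph{core} and the \emph{collar} are
\[
E_0=\{r<a+4\},\qquad A=\{a<r<a+4\}.
\]

{\bf Notation.} The symbols $\lesssim$, $\gtrsim$, $\simeq$ hide constants depending only on $\M$, $m$, the exponents and fixed auxiliary functions. The constant $c>0$ may change from line to line, and $p'$ is the exponent conjugate to $p$. With a sufficiently small fixed $c_0>0$, we put
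\[
w_\theta(x)=r(x)^{\theta-n(x)},\qquad \omega_j(x,k)=w_j(x)e^{-c_0kr(x)}\quad(j=1,2).
\]
Polar coordinates show that
\begin{equation}\label{w}
w_0\in L^{1,\infty},\qquad w_\theta\in L^p\quad\text{if } 1<p\le\infty \text{ and }\theta<n^*/p'.
\end{equation}
Since $k^2s+c\rho^2/(2s)\ge\sqrt{2c}\,k\rho$, we also have, for fixed $d>2$,
\begin{equation}\label{Lap}
\int_0^\infty s^{-d/2}e^{-c\rho^2/s}e^{-k^2s}\,ds\lesssim\rho^{2-d}e^{-\sqrt{2c}\,k\rho},\qquad \rho>0,\ k\ge0.
\end{equation}

\subsection{The model spaces}
The end $E_i$ lies in $X_i$. To treat the core in the same way, we regard it as an open subset of a closed connected Riemannian manifold $X_0$, for instance the double of $\{r\le a+5\}$ with a smooth metric that is unchanged on $E_0$. Put $n_0=0$.

For $0\le i\le l$, let $\Delta_i$, $d_i$ and $h^i_s$ be the Laplacian, the distance and the heat kernel of $X_i$. For $\alpha,\beta\in\{0,1\}$ and $s>0$,
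\begin{equation}\label{Gauss}
|\nabla_x^\alpha\nabla_y^\beta h^i_s(x,y)|\lesssim s^{-(\alpha+\beta)/2}\big(s^{-N/2}+s^{-n_i/2}\big)e^{-cd_i(x,y)^2/s}.
\end{equation}
On a closed manifold and for $s\le1$, these are the classical short time bounds, see \cite{CLY}. For $s\ge1$ the kernel of a closed manifold is bounded, and its derivatives are $O(e^{-cs})$ by the eigenfunction expansion. Multiplying by the Gauss kernel of $\R^{n_i}$ gives the case $i\ge1$.

Partition $\M$ into $U_0=\{r\le a+2\}$ and $U_i=E_i\setminus U_0$, $1\le i\le l$. Choose smooth functions $0\le\phi_i\le1$ supported in $E_i$, $0\le i\le l$, such that
\[
\phi_0=1\text{ on }\{r\le a+3\},\qquad \phi_i=1\text{ on }E_i\cap\{r\ge a+1\}\quad(i\ge1).
\]
Then $\phi_i=1$ near $U_i$, and $\supp\nabla\phi_i\subset A$. If $x\in U_i$ and $y\in\supp\nabla\phi_i$, then $d_i(x,y)\ge r(x)/(a+2)$. For such $x,y$ and all $s>0$ it follows that
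\begin{equation}\label{off}
\begin{aligned}
|h^i_s(x,y)|+|\nabla_yh^i_s(x,y)|&\lesssim w_0(x),\\
|\nabla_xh^i_s(x,y)|+|\nabla_x\nabla_yh^i_s(x,y)|&\lesssim\kappa_s(x):=s^{-(n(x)+1)/2}e^{-cr(x)^2/s}.
\end{aligned}
\end{equation}
Indeed, for $s\le1$ the Gaussian in \eqref{Gauss} absorbs any power of $s$, because $r\ge1$. For $s\ge1$ and $i\ge1$ the bounds are read off from \eqref{Gauss}. For $s\ge1$ and $i=0$ we use $r(x)\simeq1$ and the exponential decay of the derivatives.

Let $M_{X_i}$ be the Hardy--Littlewood maximal operator of $X_i$, and define
\[
M^{mod}f=\sum_{i=0}^l\one_{U_i}M_{X_i}(\phi_if),\qquad
D_sf=\sum_{i=0}^l\one_{U_i}\big|\sqrt s\,\nabla e^{-s\Delta_i}(\phi_if)\big|.
\]
A ball of radius $\rho$ in $X_i$ has volume $\simeq\min\{\rho^N,\rho^{n_i}\}$, so each $X_i$ is doubling. Schur's test and summation over dyadic annuli in \eqref{Gauss} give
\begin{equation}\label{model}
\|D_sf\|_p\lesssim\|f\|_p\ \ (1\le p\le\infty),\qquad
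D_sf+\one_{U_i}|e^{-s\Delta_i}(\phi_if)|\lesssim M^{mod}f.
\end{equation}
On a doubling space the Hardy--Littlewood operator is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le\infty$. It also maps $L^1(\ell^2)$ to $L^{1,\infty}(\ell^2)$, and $L^p(\ell^2)$ to itself for $1<p<\infty$; see \cite{FS} and \cite[Theorem 1.2]{GLY}. Hence $M^{mod}$ has all these properties on $\M$.

\subsection{The heat flow and the resolvent on \texorpdfstring{$\M$}{M}}
Our first lemma compares the flow on $\M$ with the model flows, for all times at once.

\begin{lemma}\label{Duh}
Let $f\in L^p(\M)$, $1\le p\le\infty$, and put $H(\sigma)=\int_Ae^{-\sigma\Delta}|f|$. Then for all $s>0$ and $x\in\M$,
\begin{align}
|e^{-s\Delta}f(x)|&\lesssim M^{mod}f(x)+w_0(x)\int_0^sH(\sigma)\,d\sigma,\label{D0}\\
|\nabla e^{-s\Delta}f(x)|&\lesssim s^{-1/2}D_sf(x)+\int_0^s\kappa_{s-\sigma}(x)H(\sigma)\,d\sigma.\label{D1}
\end{align}
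\end{lemma}

\begin{proof}
Write $u(s)=e^{-s\Delta}f$, and suppose first that $f\in C_c^\infty(\M)$. As a function on $X_i$, the product $\phi_iu$ satisfies
\[
(\partial_s+\Delta_i)(\phi_iu)=u\Delta\phi_i-2\nabla\phi_i\cdot\nabla u.
\]
Apply Duhamel's formula in $L^2(X_i)$, and integrate the term containing $\nabla u$ by parts. For $x$ near $U_i$ we obtain
\begin{multline*}
u(s,x)=e^{-s\Delta_i}(\phi_if)(x)\\
+\int_0^s\!\!\int_A\Big(2\nabla\phi_i(y)\cdot\nabla_yh^i_{s-\sigma}(x,y)-\Delta\phi_i(y)\,h^i_{s-\sigma}(x,y)\Big)u(\sigma,y)\,dy\,d\sigma.
\end{multline*}
The kernel in parentheses is bounded, by \eqref{off}. So the identity extends to $f\in L^p$ by approximation, in norm if $p<\infty$ and boundedly almost everywhere if $p=\infty$. Now apply \eqref{off} and \eqref{model} to the identity and to its gradient in $x$.
\end{proof}

The Laplace transform of $H$ at $k^2$ is $\int_A(k^2+\Delta)^{-1}|f|$. To estimate it for $0<k\le1$, we use
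\[
g_i(\rho)=\int_0^\infty s^{-n_i/2}e^{-\rho^2/(4s)}e^{-k^2s}\,ds,\qquad 1\le i\le l.
\]
Up to a constant, $g_i(|z|)$ is the fundamental solution of $k^2+\Delta$ on $\R^{n_i}$. Therefore $(k^2+\Delta)g_i(r)=0$ on $E_i$, and $g_i(r)\lesssim\omega_2(\cdot,k)$ there by \eqref{Lap}. Since $n_i\ge3$, the functions $g_i$ and $-g_i'$ are positive and continuous in $(\rho,k)\in[a,a+4]\times[0,1]$. On this set, then,
\begin{equation}\label{g}
g_i(\rho)\simeq1,\qquad \lambda_i(\rho):=-g_i'(\rho)/g_i(\rho)\simeq1.
\end{equation}

\begin{lemma}\label{Green}
Let $0<k\le1$, $f\ge0$ and $u=(k^2+\Delta)^{-1}f$.
\begin{enumerate}
\item[(a)] We have $\displaystyle\int_Au\lesssim\int_\M\omega_2(y,k)f(y)\,dy$.
\item[(b)] If $f\in C_c^\infty(E_1\setminus\overline{E_0})$, then $\displaystyle\int_{E_0}|\nabla u|\gtrsim\int_{E_1}g_1(r)f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, (a) says that $(k^2+\Delta)^{-1}\one_A\lesssim\omega_2(\cdot,k)$ almost everywhere. We may thus assume $f\in C_c^\infty(\M)$ in both parts. Then $u$ is smooth and nonnegative. For $a<\rho<a+4$, Green's formula on $E_i\cap\{r>\rho\}$ gives
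\begin{equation}\label{Robin}
\int_{E_i\cap\{r=\rho\}}\big(\partial_ru+\lambda_i(\rho)u\big)=\frac1{g_i(\rho)}\int_{E_i\cap\{r>\rho\}}g_i(r)f.
\end{equation}
There is no term at infinity, since $u$, $g_i(r)$ and their gradients lie in $L^2(E_i)$.

(a) By the divergence theorem,
\[
-\int_{\{r=\rho\}}\partial_ru=\int_{\{r<\rho\}}(f-k^2u)\le\int_{E_0}f.
\]
Add this to the identities \eqref{Robin} for $1\le i\le l$. The terms $\partial_ru$ cancel, and \eqref{g} yields
\[
\int_{\{r=\rho\}}u\lesssim\int_{E_0}f+\sum_{i=1}^l\int_{E_i}g_i(r)f\lesssim\int_\M\omega_2(\cdot,k)f.
\]
Integration over $\rho\in(a,a+4)$ proves (a).

(b) For $i=2$ the right side of \eqref{Robin} vanishes. Integrating in $\rho$, we get $\int_{A\cap E_2}u\lesssim\int_A|\nabla u|$. The Poincar\'e inequality on the smooth, bounded, connected domain $E_0$ now gives
\[
\int_{E_0}u\lesssim\int_{E_0}|\nabla u|+\int_{A\cap E_2}u\lesssim\int_{E_0}|\nabla u|.
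\]
Integrating \eqref{Robin} for $i=1$, we conclude that
\[
\int_{E_1}g_1(r)f\lesssim\int_A(|\nabla u|+u)\lesssim\int_{E_0}|\nabla u|.\qedhere
\]
\end{proof}

Together, the lemmas bound $T_t$ by a model term and a single term of rank one,
\[
Q_kf(x)=k\,\omega_1(x,k)\int_\M\omega_2(y,k)|f(y)|\,dy,\qquad0<k\le1.
\]

\begin{proposition}\label{Dom}
Let $f\in L^p(\M)$, $1\le p\le\infty$, $t>0$ and $k=(2t)^{-1/2}$. Then
\[
|T_tf|\lesssim L_kf+Q_{\min\{k,1\}}f,
\]
where $\|L_kf\|_p\lesssim\|f\|_p$ and $L_kf\lesssim M^{mod}f$. In particular,
\begin{equation}\label{maxdom}
M_m^{res,\nabla}f\lesssim M^{mod}f+\sup_{0<k\le1}Q_kf.
\end{equation}
\end{proposition}

\begin{proof}
We start from
\begin{equation}\label{sub}
(1+t\Delta)^{-m}=\frac1{\Gamma(m)}\int_0^\infty(s/t)^{m-1}e^{-s/t}e^{-s\Delta}\,\frac{ds}t.
\end{equation}
Since $(s/t)^{m-1}e^{-s/t}\lesssim e^{-k^2s}$, this gives
\[
|T_tf|\lesssim k\int_0^\infty e^{-k^2s}|\nabla e^{-s\Delta}f|\,ds.
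\]
Insert \eqref{D1}. The first term contributes
\[
L_kf:=k\int_0^\infty e^{-k^2s}s^{-1/2}D_sf\,ds.
\]
It has the stated properties by \eqref{model}, because $k\int_0^\infty e^{-k^2s}s^{-1/2}ds=\sqrt\pi$. The second term of \eqref{D1} is a convolution in time, so by \eqref{Lap} it contributes
\[
k\int_0^\infty e^{-k^2s}\kappa_s(x)\,ds\int_0^\infty e^{-k^2\sigma}H(\sigma)\,d\sigma
\lesssim k\,\omega_1(x,k)\int_A(k^2+\Delta)^{-1}|f|.
\]
For $k\le1$ this is $\lesssim Q_kf(x)$ by Lemma \ref{Green}(a). For $k>1$ it is $\lesssim Q_1f(x)$, since the last integral decreases with $k$, and $r\ge1$ implies $k\,\omega_1(x,k)\lesssim\omega_1(x,1)$.
\end{proof}

\section{Proofs of Main Theorems}\label{Proofs}

We need two estimates for $Q_k$, $0<k\le1$. Let $n^*\le p\le\infty$. In polar coordinates,
\[
\|\omega_2(\cdot,k)\|_{p'}^{p'}\lesssim1+\sum_{i=1}^l\int_1^\infty\rho^{(2-n_i/p)p'}e^{-c_0k\rho}\,\frac{d\rho}\rho\lesssim k^{-(2-n^*/p)p'},
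\]
where we replaced $n_i$ by $n^*$ and used $2-n^*/p\ge1$. By H\"older's inequality,
\begin{equation}\label{Q1}
Q_kf\lesssim k^{n^*/p-1}\|f\|_p\,w_1,\qquad n^*\le p\le\infty.
\end{equation}
Here $w_1\in L^p$ by \eqref{w}, as $p'\le3/2<n^*$. Next, for $0\le\theta\le1$ we have $k^{1-\theta}e^{-c_0kr(x)}\lesssim r(x)^{\theta-1}$ and $k^\theta e^{-c_0kr(y)}\lesssim r(y)^{-\theta}$. Hence
\begin{equation}\label{Q2}
Q_kf\lesssim w_\theta\int_\M w_{2-\theta}|f|,\qquad0\le\theta\le1.
\end{equation}

\subsection{Proof of Theorem \ref{GpThm}}
\mbox{}

$\bullet$ Upper bounds. We have $\omega_2\le1$, and for $k\le1$
\[
\|k\,\omega_1(\cdot,k)\|_1\lesssim k+k\int_0^\infty e^{-c_0k\rho}\,d\rho\lesssim1.
\]
So $\|Q_kf\|_1\lesssim\|f\|_1$. This, \eqref{Q1} and Proposition \ref{Dom} give all the upper bounds.

\medskip
$\bullet$ Lower bound. Let $b=a+4$. Fix a nonzero function $0\le\eta\in C_c^\infty(\R^{n^*})$ supported in $\{b<|z|<2b\}$, and let $\tilde\eta=(1+\Delta_{\R^{n^*}})^{m-1}\eta$. For $t\ge1$ take now $k=t^{-1/2}$, and define
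\[
\eta_t=\eta(kz),\qquad\psi_t=\tilde\eta(kz)\qquad\text{on }E_1,
\]
both extended by zero to $\M$. Then $\psi_t=(1+t\Delta)^{m-1}\eta_t$, so that
\[
T_t\psi_t=k\nabla(k^2+\Delta)^{-1}\eta_t.
\]
A change of variable shows that $g_1(\rho)$ is $k^{n^*-2}$ times a fixed positive function of $k\rho$. Thus $\int_{E_1}g_1(r)\eta_t\simeq k^{-2}$, and by Lemma \ref{Green}(b),
\begin{equation}\label{test}
\int_{E_0}|T_t\psi_t|\gtrsim\sqrt t,\qquad\text{while}\quad\|\psi_t\|_p\simeq(\sqrt t)^{n^*/p}.
\end{equation}
As $E_0$ has finite volume, $\|T_t\|_{p\to p}\gtrsim(\sqrt t)^{1-n^*/p}$.\qed

\subsection{Proof of Theorem \ref{maxThm}}
\mbox{}

$\bullet$ The vertical operator. By \eqref{Q2} with $\theta=0$ and \eqref{Q1} with $p=n^*$,
\[
\sup_{0<k\le1}Q_kf\lesssim w_0\|f\|_1,\qquad\sup_{0<k\le1}Q_kf\lesssim w_1\|f\|_{n^*}.
\]
In view of \eqref{w} and \eqref{maxdom}, $M_m^{res,\nabla}$ is of weak type $(1,1)$ and bounded on $L^{n^*}$. Marcinkiewicz interpolation gives the range $1<p\le n^*$. The lower bound in Theorem \ref{GpThm} excludes $p>n^*$.

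\medskip
$\bullet$ Failure at $p=1$. Take $0\le f\in C_c^\infty(E_0)$ with $\int f=1$, and suppose that $M_m^{res,\nabla}f\in L^1$. Let $u_t=(1+t\Delta)^{-m}f\ge0$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_t=\chi(r/\sqrt t)$ for $\sqrt t>a+4$. By scaling, $(1+t\Delta)^m\chi_t$ is bounded uniformly in $t$. Therefore
\begin{equation}\label{mass}
1=\int f\chi_t=\int u_t\,(1+t\Delta)^m\chi_t\lesssim\int_Ku_t+\int_a^{2\sqrt t}S_t(\rho)\,d\rho,
\end{equation}
where $S_t(\rho)=\int_{\{r=\rho\}}u_t$. The function $S_t$ is integrable on $(a,\infty)$. Since $u_t\ge0$ and the area element increases with $\rho$, we have $S_t'(\rho)\ge-\int_{\{r=\rho\}}|\nabla u_t|$. It follows that
\[
S_t(\rho)\le\int_{\{r>\rho\}}|\nabla u_t|\le\frac{\varepsilon(\rho)}{\sqrt t},\qquad\varepsilon(\rho):=\int_{\{r>\rho\}}M_m^{res,\nabla}f.
\]
As $\varepsilon$ is bounded and tends to $0$ at infinity, the last term of \eqref{mass} tends to $0$ when $t\to\infty$. So does $\int_Ku_t$: the operator $\Delta$ has trivial kernel in $L^2(\M)$, whence $\|u_t\|_2\to0$ by the spectral theorem. This contradicts \eqref{mass}.

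\medskip
$\bullet$ The horizontal operator. Letting $k\to0$ in Lemma \ref{Green}(a) gives $\int_0^\infty H\lesssim\|f\|_1$. By \eqref{D0},
\[
M^{exp}f:=\sup_{s>0}|e^{-s\Delta}f|\lesssim M^{mod}f+w_0\|f\|_1.
\]
Thus $M^{exp}$ is of weak type $(1,1)$, and it is trivially bounded on $L^\infty$. Since $t\Delta(1+t\Delta)^{-m}=(1+t\Delta)^{-(m-1)}-(1+t\Delta)^{-m}$, formula \eqref{sub} yields $M_m^{res,\Delta}f\le|f|+2M^{exp}f$. Interpolation finishes the proof.\qed

\subsection{Proof of Theorem \ref{FSThm}}
\mbox{}

$\bullet$ The range $1\le p<n^*$. Put $F=(\sum_j|f_j|^2)^{1/2}$. By \eqref{maxdom}, \eqref{Q2} and Minkowski's inequality, for every $\theta\in[0,1]$,
\[
\Big(\sum_j(M_m^{res,\nabla}f_j)^2\Big)^{1/2}\lesssim\Big(\sum_j(M^{mod}f_j)^2\Big)^{1/2}+w_\theta\int_\M w_{2-\theta}F.
\]
The first term on the right obeys the required bounds, as noted after \eqref{model}. For $p=1$ take $\theta=0$, so that the second term is at most $w_0\|F\|_1$. For $1<p<n^*$ choose $\theta\in[0,1]$ with
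\[
2-\frac{n^*}p<\theta<\frac{n^*}{p'}.
\]
This is possible because the interval has length $n^*-2>0$, its left endpoint is less than $1$, and its right endpoint is positive. By \eqref{w}, $w_\theta\in L^p$ and $w_{2-\theta}\in L^{p'}$, and H\"older's inequality gives \eqref{FSeq}.

\medskip
$\bullet$ The range $p\ge n^*$. For $p>n^*$ the inequality already fails for a single function. Suppose that it holds for $p=n^*$, and take $f_j=2^{-j}\psi_{4^j}$, $1\le j\le J$. These functions have disjoint supports. By \eqref{test}, $\|f_j\|_{n^*}\simeq1$ and $\int_{E_0}M_m^{res,\nabla}f_j\gtrsim1$. Hence $\|F\|_{n^*}\simeq J^{1/n^*}$, and
\[
J\lesssim\int_{E_0}\sum_{j=1}^JM_m^{res,\nabla}f_j
\le J^{1/2}\int_{E_0}\Big(\sum_{j=1}^J(M_m^{res,\nabla}f_j)^2\Big)^{1/2}
\lesssim J^{1/2+1/n^*}.
\]
Since $n^*>2$, this is false for large $J$.\qed

\section{The vertical maximal function of the heat semigroup}\label{Heat}

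The boundedness of
\[
M^{exp,\nabla}f=\sup_{s>0}|\sqrt s\,\nabla e^{-s\Delta}f|
\]
on $L^p(\M)$ is the first open problem listed in \cite[Section 4.1]{SS}. Lemma \ref{Duh} reduces it to the decay of $H$. Here, and only here, we quote a heat kernel estimate on $\M$ itself, namely
\begin{equation}\label{ultra}
\|e^{-s\Delta}\|_{1\to\infty}\lesssim s^{-n^*/2},\qquad s\ge1.
\end{equation}
It is contained in the upper bounds of Grigor'yan and Saloff-Coste \cite[Section 4]{GS1}; see also \cite{GS2}.

\begin{theorem}
The operator $M^{exp,\nabla}$ is of weak type $(1,1)$, and it is bounded on $L^p(\M)$ if and only if $1<p\le n^*$.
\end{theorem}

\begin{proof}
By \eqref{sub}, $M_1^{res,\nabla}f\le\sqrt\pi\,M^{exp,\nabla}f$, so the necessity follows from Theorem \ref{maxThm}.

The definition of $\kappa$ gives
\[
s\sup_{s/2\le\sigma\le s}\kappa_\sigma+\int_0^s\kappa_\sigma\,d\sigma\lesssim w_1e^{-cr^2/s}.
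\]
Splitting the integral in \eqref{D1} at $s/2$, we obtain
\[
|\sqrt s\,\nabla e^{-s\Delta}f|\lesssim M^{mod}f+\sqrt s\,w_1e^{-cr^2/s}\Big[\frac1s\int_0^sH(\sigma)\,d\sigma+\sup_{\sigma\ge s/2}H(\sigma)\Big].
\]
By \eqref{ultra}, interpolation and the contractivity of the semigroup,
\[
H(\sigma)\lesssim(1+\sigma)^{-n^*/(2p)}\|f\|_p.
\]
The bracket is therefore $\lesssim s^{-1}\|f\|_1$, and also $\lesssim s^{-1/2}\|f\|_{n^*}$. So the term containing it is $\lesssim w_0\|f\|_1$ and $\lesssim w_1\|f\|_{n^*}$, uniformly in $s$. We conclude by \eqref{w} and interpolation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaSi} J. Bailey and A. Sikora, \emph{Vertical and horizontal square functions on a class of non-doubling manifolds}, arXiv:2103.04087.

\bibitem{Ca} G. Carron, \emph{Riesz transforms on connected sums}, Ann. Inst. Fourier 57 (2007), 2329--2343.

\bibitem{CCH} G. Carron, T. Coulhon and A. Hassell, \emph{Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. 133 (2006), 59--93.

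\bibitem{CLYan} P. Chen, J. Li and L. Yan, \emph{Poisson area and non-tangential maximal functions on manifolds with ends and applications}, arXiv:2611.04177.

\bibitem{CLY} S. Y. Cheng, P. Li and S.-T. Yau, \emph{On the upper estimate of the heat kernel of a complete Riemannian manifold}, Amer. J. Math. 103 (1981), 1021--1063.

\bibitem{CO} T. Cometx and E. M. Ouhabaz, \emph{Littlewood--Paley--Stein functionals: an $\mathcal R$-boundedness approach}, Ann. Inst. Fourier 74 (2024).

\bibitem{CD} T. Coulhon and X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem{DLS} X. T. Duong, J. Li and A. Sikora, \emph{Boundedness of maximal functions on non-doubling manifolds with ends}, Proc. Centre Math. Appl. Austral. Nat. Univ. 45 (2013), 37--47.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

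\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009), 296--310.

\bibitem{GIS} A. Grigor'yan, S. Ishiwata and L. Saloff-Coste, \emph{Heat kernel estimates on connected sums of parabolic manifolds}, J. Math. Pures Appl. 113 (2018), 155--194.

\bibitem{GS1} A. Grigor'yan and L. Saloff-Coste, \emph{Heat kernel on manifolds with ends}, Ann. Inst. Fourier 59 (2009), 1917--1997.

\bibitem{GS2} A. Grigor'yan and L. Saloff-Coste, \emph{Surgery of the Faber--Krahn inequality and applications to heat kernel bounds}, Nonlinear Anal. 131 (2016), 243--272.

\bibitem{HS} A. Hassell and A. Sikora, \emph{Riesz transforms on a class of non-doubling manifolds}, Comm. Partial Differential Equations 44 (2019), 1072--1099.

\bibitem{He} D. He, \emph{Stability of the Riesz-type inequalities under gluing}, arXiv:2609.21399.

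\bibitem{SS} H. Sharma and A. Sikora, \emph{Vertical maximal functions on manifolds with ends}, arXiv:2303.17721.

\end{thebibliography}

\end{document}
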